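\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\RR}{\mathcal R}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\High}{\mathsf{High}}
\newcommand{\Low}{\mathsf{Low}}
\newcommand{\Good}{\mathsf{Good}}
\newcommand{\Bad}{\mathsf{Bad}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Harmonic measure and Jones' square function in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a measure in $\R^{n+1}$ with $\mu(B(x,r))\le Cr^n$. Mourgoglou and Tolsa proved that a scale invariant $A_\infty$ type relation between $\mu$ and harmonic measure forces the Riesz transform to be bounded in $L^2(\mu)$. Under a weaker hypothesis we show that
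$$\beta_\mu(x,r)^2\Bigl(\frac{\mu(B(x,r))}{r^n}\Bigr)^{\gamma-1}\,\frac{dr}r\,d\mu(x)$$
is a Carleson measure for every $\gamma>(n-1)/n$. The case $\gamma=2$ is equivalent to the boundedness of the Riesz transform, and $\gamma=1$ is the Carleson condition for Jones' square function. In the plane the range of $\gamma$ is optimal. For $n\ge2$ the estimate may fail for small $\gamma>0$, and $\mu$ need not be rectifiable.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the geometry of measures which resemble harmonic measure, in a weak sense, at all scales. Let $n\ge1$ and let $\mu$ be a Radon measure in $\R^{n+1}$ with
\begin{equation}\label{growth}
\mu(B(x,r))\le C_\mu\,r^n\qquad\text{for all }x\in\R^{n+1},\ r>0.
\end{equation}
Fix a constant $c_{db}$, large in terms of $n$. We call a ball $B$ \emph{doubling} if it is centered at $\supp\mu$, $\diam B\le\diam(\supp\mu)$, and $\mu(2B)\le c_{db}\,\mu(B)$. Given $\ve,\ve'\in(0,1)$, consider the following condition on a measure $\omega$ with $\omega(B)>0$: for all Borel sets $E\subset B$,
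\begin{equation}\label{ainf}
\mu(E)\le\ve\,\mu(B)\quad\Longrightarrow\quad\omega(E)\le\ve'\,\omega(B).
\end{equation}

Mourgoglou and Tolsa \cite[Theorem 1.1]{MT} considered the case where $\mu$ lives on the boundary of an open set $\Omega$, and each doubling ball $B$ has a pole $x_B\in\kappa_nB\cap\Omega$ whose harmonic measure satisfies \eqref{ainf}. Here $\kappa_n$ is a small constant. They proved that the Riesz transform $\RR_\mu$, with kernel $x/|x|^{n+1}$, is then bounded in $L^2(\mu)$.

The geometric meaning of this conclusion is now understood. Put
$$\Theta_\mu(x,r)=\frac{\mu(B(x,r))}{r^n},\qquad
\beta_\mu(x,r)^2=\inf_L\frac1{r^n}\int_{B(x,r)}\Bigl(\frac{\dist(y,L)}r\Bigr)^2d\mu(y),$$
where $L$ runs over the $n$-planes. By the work of Azzam and Tolsa \cite{AT}, Girela-Sarri\'on \cite{Gi}, and D\k{a}browski and Tolsa \cite{DT}, $\RR_\mu$ is bounded exactly when $\beta_\mu^2\,\Theta_\mu\,\frac{dr}r\,d\mu$ is a Carleson measure. To our knowledge, this is the strongest conclusion known so far without a lower bound on the density. It says little at the scales where $\Theta_\mu$ is small. Our main result shows that the factor $\Theta_\mu$ can be removed, and even replaced by a negative power.

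\begin{theorem}\label{teo1}
Let $\mu$ satisfy \eqref{growth} and let $\ve,\ve'\in(0,1)$. Suppose that for every doubling ball $B$ there are a Greenian open set $\Omega_B$ and a point $x_B\in\Omega_B$ such that the harmonic measure $\omega=\omega_{\Omega_B}^{x_B}$ satisfies $\omega(B)>0$ and \eqref{ainf}. Then, for every $\gamma>\frac{n-1}n$ and every ball $B$,
\begin{equation}\label{main}
\int_B\int_0^{r(B)}\beta_\mu(x,r)^2\,\Theta_\mu(x,r)^{\gamma-1}\,\frac{dr}r\,d\mu(x)\le C\,C_\mu^\gamma\,\mu(2B),
\end{equation}
where $C$ depends only on $n,\gamma,\ve,\ve'$ and $c_{db}$.
\end{theorem}

Since $\Theta_\mu$ is bounded, \eqref{main} becomes stronger as $\gamma$ decreases. The case $\gamma=2$ gives the theorem of \cite{MT}; in that setting $\omega(B)>0$ follows from Bourgain's estimate \cite[Lemma 3.1]{MT}. The case $\gamma=1$ is the condition of David and Semmes \cite{DS} on Jones' square function, here for a measure which may be non-doubling and have zero density.

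No case $\gamma<2$ follows from the boundedness of $\RR_\mu$. Indeed, for the natural measure on a corner Cantor set with density $\theta_k$ at generation $k$, the integral in \eqref{main} behaves like $\sum_k\theta_k^\gamma$, and one can take $\theta_k=k^{-1/2}/\log k$. On the other hand, if $\mu$ is AD-regular then all values of $\gamma$ express uniform rectifiability. For that case see \cite{HLMN} and \cite[Section 11]{MT}.

The hypothesis is also weaker than in \cite{MT}. The open set may change with the ball, its boundary need not contain $\supp\mu$, and the pole may be anywhere. In particular, the version with a fixed pole \cite[Theorem 1.2]{MT}, proved there for bounded uniform domains, holds in every Greenian domain.

The same proof gives an estimate for harmonic measure itself, with no assumption on the domain.

\begin{theorem}\label{teo2}
Let $\omega$ be the harmonic measure of a Greenian open set in $\R^{n+1}$, with any pole. For $\Lambda>0$ let $G_\Lambda=\{x:\sup_{r>0}\Theta_\omega(x,r)\le\Lambda\}$. Then, for every $\gamma>\frac{n-1}n$,
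$$\int_{G_\Lambda}\int_0^\infty\beta_\omega(x,r)^2\,\Theta_\omega(x,r)^{\gamma-1}\,\frac{dr}r\,d\omega(x)\le C(n,\gamma)\,\Lambda^\gamma.$$
\end{theorem}

In view of \cite{AHM3TV}, one would like to conclude in Theorem \ref{teo1} that $\mu$ is rectifiable, or that \eqref{main} holds with $\gamma=0$, so that the integrand does not see the size of the density. The second statement is false in every dimension, and the first is false for $n\ge2$.

\begin{theorem}\label{teo3}
For each $n\ge1$ there are a bounded NTA domain $\Omega\subset\R^{n+1}$ and $p\in\Omega$ such that $\mu=\omega_\Omega^p$ satisfies the hypotheses of \cite[Theorem 1.1]{MT}, and:
\begin{itemize}
\item[(a)] if $n=1$, the integral in \eqref{main} is infinite for $\gamma=0$ and some ball;
\item[(b)] if $n\ge2$, it is infinite for some $\gamma>0$ and some ball, and $\mu$ is not $n$-rectifiable.
\end{itemize}
\end{theorem}

So in the plane \eqref{main} holds precisely for $\gamma>0$. For $n\ge2$ the critical exponent lies in $(0,\frac{n-1}n]$. We have not determined it.

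The number $(n-1)/n$ comes from the theorem of Stein and Weiss \cite{SW} that $|\nabla h|^{(n-1)/n}$ is subharmonic when $h$ is harmonic. We use it to show that the density of harmonic measure cannot drop on most of a ball unless, for some large $L$, it first grows by the factor $L$ on a portion $L^{-\gamma}$ of the ball. This bounds the number of oscillations of the density at each level. Between two oscillations we apply \cite{DT}. The main difficulty is that no capacity density condition is available, so tiny pieces of the boundary can make the gradient of the Green function very large.

Several ideas come from earlier work. The gradient of the Green function is central in the work of Jones and Wolff \cite{JW} and Wolff \cite{Wo}. Its relation to the Riesz transform is exploited in \cite{AHM3TV,MT}. The use of a large gain in density to obtain a packing condition is taken from \cite[Section 9]{MT}. The examples are variants of Wolff's snowflakes \cite{Wo,LVV}, and Lemma \ref{wolff} is a periodic form of his computation.

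We also mention two recent developments. Lloret and Tolsa \cite{LT} proved that the density of harmonic measure has arbitrarily large upward oscillations at almost every point of zero lower density. Key Lemma \ref{key} is a quantitative statement in the same direction. Further, $(n-1)/n$ also appears in Bishop's conjecture on the dimension of harmonic measure, and it has been shown not to be sharp there by Colbrook and Sadeghi \cite{CS} and by Badger and Jain \cite{BJ}. We do not know if their methods can lower the exponent in \eqref{main}.

The paper is organized as follows. Sections \ref{s2} and \ref{s3} contain preliminaries. The Main Lemma is stated in Section \ref{s4} and proved in Sections \ref{s5}--\ref{s7}. Theorems \ref{teo1} and \ref{teo2} are deduced from it in Section \ref{s8}, and Section \ref{s9} contains the examples.

\section{Notation and preliminaries}\label{s2}

\subsection{Generalities}
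Balls are open, $r(B)$ is the radius of $B$, and $tB$ is the concentric ball of radius $t\,r(B)$. The notation $a\lesssim b$ means $a\le Cb$, and $a\approx b$ means $a\lesssim b\lesssim a$. We write $\gamma_0=(n-1)/n$ and
$$\ex_\mu(B(x,r))=r^n\beta_\mu(x,r)^2,\qquad j_\mu(x,r)=\beta_\mu(x,r)^2\,\Theta_\mu(x,r)^{\gamma-1},$$
with $j_\mu=0$ if $\Theta_\mu=0$. Taking a plane through $x$ we see that
\begin{equation}\label{trivial}
\ex_\mu(B)\le\mu(B),\qquad j_\mu(x,r)\le\Theta_\mu(x,r)^\gamma.
\end{equation}
It is enough to prove Theorems \ref{teo1} and \ref{teo2} for $\gamma_0<\gamma<1$.

\subsection{Riesz transforms}
Let $\RR\sigma(x)=\mathrm{p.v.}\int\frac{x-y}{|x-y|^{n+1}}\,d\sigma(y)$, and let $\RR_*\sigma$ be the supremum of the moduli of the truncated integrals.

\begin{theorem}[{\cite[Theorem 1.1]{DT}}]\label{DT}
Let $\sigma$ be a finite measure in $\R^{n+1}$ with $\Theta_\sigma(x,r)\le\theta_0$ for all $x\in\supp\sigma$, $r>0$, and with $\RR_*\sigma\in L^1(\sigma)$. Then
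$$\int\!\!\int_0^\infty\beta_\sigma(x,r)^2\,\Theta_\sigma(x,r)\,\frac{dr}r\,d\sigma(x)\lesssim\|\RR\sigma\|_{L^2(\sigma)}^2+\theta_0^2\,\|\sigma\|.$$
\end{theorem}

We will apply this only to measures with compact support and bounded density. Conversely, suppose that \eqref{main} holds with $\gamma=2$. By \cite{Gi}, the truncations of $\RR(\chi_Q\mu)$ have squared $L^2(\mu|_Q)$ norm $\lesssim\mu(CQ)$ for all cubes $Q$. So $\RR_\mu$ is bounded in $L^2(\mu)$, by the $T1$ theorem of \cite{NTV}.

\section{Some general estimates for subharmonic functions}\label{s3}

We call $u$ \emph{admissible} in an open set if it is non-negative and subharmonic there, and it vanishes almost everywhere with respect to its Riesz measure $\nu=\Delta u$.

The basic example is the Green function of a Greenian open set $\Omega$ with pole $p$, extended by zero and made upper semicontinuous. It is subharmonic in $\R^{n+1}\setminus\{p\}$ with Riesz measure $\omega^p_\Omega$, and it vanishes off $\Omega$ except on a polar set. Harmonic measure does not charge polar sets, so this function is admissible. See \cite{AG}.

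Let $\bar u(y,t)$ be the mean of $u$ on $\partial B(y,t)$.

\begin{lemma}\label{basic}
Let $u$ be admissible near the closure of $B=B(x,r)$.
\begin{itemize}
\item[(a)] $\nu(\frac45B)\lesssim r^{n-1}\sup_Bu$ and $\int_{\frac45B}|\nabla u|^2\lesssim r^{n-1}\sup_Bu^2$.
\item[(b)] $\bar u(x,r)-\bar u(x,\rho)=c_n\int_\rho^r\Theta_\nu(x,t)\,dt$ for $0<\rho<r$. Also $\bar u(x,0+)=u(x)$ and $\sup_{\frac12B}u\lesssim\bar u(x,r)$.
\item[(c)] For $y\in\frac12B$ and $\rho\le r/4$,
$$\bar u(y,\rho)\ge c\,\sup_{\frac12B}u-C\,\nu(B)\int_\rho^{2r}t^{-n}\,dt.$$
\item[(d)] If $\Phi$ is smooth, then $\Delta\Phi(u)=\Phi'(0)\,\nu+\Phi''(u)|\nabla u|^2\,dx$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) are classical. For (c), write $u=h-P$, where $h$ is the least harmonic majorant of $u$ in $B$ and $P$ is the Green potential of $\nu|_B$. Apply Harnack's inequality to $h$. The mean on $\partial B(y,\rho)$ of the Green function of $B$, with any pole, is at most $C\int_\rho^{2r}t^{-n}dt$.

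For (d), note that $u$ is locally bounded, quasicontinuous and in $W^{1,2}_{loc}$. So we may test $\Delta u=\nu$ against $\Phi'(u)$ times a smooth cutoff. Then use that $u=0$ $\nu$-a.e.
\end{proof}

\section{The Main Lemma}\label{s4}

Put $r_0=2^{-12}$.

\begin{mlemma}\label{mainlemma}
Let $\gamma_0<\gamma<1$. Let $u$ be admissible in $B(0,4)$, $\nu=\Delta u$, and let $\mu$ be any Radon measure. Let $G\subset B(0,\frac12)$ be a non-empty set such that
$$u(g)=0\quad\text{and}\quad\mu(B(g,t))\le\nu(B(g,t))\le\Lambda t^n\qquad\text{for }g\in G,\ 0<t\le3.$$
Then
$$\int_0^{r_0/8}\int_{\dist(x,G)<2r}j_\mu(x,r)\,d\mu(x)\,\frac{dr}r\le C(n,\gamma)\,\Lambda^\gamma\,\nu(B(0,1)).$$
\end{mlemma}

We keep this notation until the end of Section \ref{s7}, and we write $D(y)=\dist(y,G)$. All the balls used in the proof lie in $B(0,1)$, because $r_0$ is small.

Instead of $\Theta_\nu$ we will follow a more regular quantity, the \emph{level}
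$$\lambda(y,r)=\sup_{|z|\le1}\frac{r\,u(z)}{(r+|y-z|)^2}.$$
From the definition, for $r\le t$,
\begin{equation}\label{L1}
\frac rt\,\lambda(y,t)\le\lambda(y,r)\le\frac tr\,\lambda(y,t),\qquad
\lambda(y',r)\le\Bigl(1+\frac{|y-y'|}r\Bigr)^2\lambda(y,r).
\end{equation}
Also,
\begin{equation}\label{L2}
\frac{\bar u(y,r)}{4r}\le\lambda(y,r),\qquad\sup_{B(y,t)}u\le\frac{(r+t)^2}r\,\lambda(y,r),\qquad\Theta_\nu(y,r)\lesssim\lambda(y,r).
\end{equation}

\begin{lemma}\label{level}
\begin{itemize}
\item[(a)] If $D(y)<r$, then $\lambda(y,r)\lesssim\Lambda$.
\item[(b)] If $\lambda(y,2r)\le\lambda(y,r)$, then $\sup_{B(y,6r)}u\ge r\lambda(y,r)$.
\item[(c)] There is $c_1=c_1(n)\in(0,1)$ such that for each $\rho_0\in(0,\frac14)$ there is $\eta_0>0$ with the following property. If $\sup_{B(x,r/2)}u\ge Mr$ and $\nu(B(x,r))\le\eta_0Mr^n$, then
$$\lambda(y,\rho)\ge c_1Mr/\rho\qquad\text{for }y\in B(x,r/2),\ \rho_0r\le\rho\le r/4.$$
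\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(b), $u(z)\lesssim\Lambda|z-g|$ for $g\in G$ and $|z|\le1$. With \eqref{L1} this gives (a). The points $z$ with $|y-z|\ge6r$ contribute at most $\frac23\lambda(y,2r)$ to the supremum defining $\lambda(y,r)$, which gives (b). Part (c) follows from Lemma \ref{basic}(c) and \eqref{L2}.
\end{proof}

\section{The key lemma about the growth of the level}\label{s5}

\begin{keylemma}\label{key}
Let $\gamma_0<\gamma<1$, $0<\eta<1$ and $A\ge1$. There are $\zeta\in(0,1)$, $C_1>0$ and a finite set $\mathcal L\subset[A,\infty)$ of powers of $2$, depending only on $n,\gamma,\eta,A$, such that the following holds. Suppose that $D(x)<r\le r_0$, $a>0$, $\lambda(x,r)\le a$ and $\nu(B(x,r))\ge\eta\,ar^n$. Then
\begin{equation}\label{eqkey}
a\,r^n\le C_1\,\nu(S)+\sum_{L\in\mathcal L}L^\gamma\,\nu(H_L).
\end{equation}
Here $S$ is the set of $y\in B(x,3r)$ with $\lambda(y,\cdot)>\zeta a$ on $(0,r]$, and $H_L$ is the set of $y\in B(x,3r)$ for which there is $t\le r$ with $\lambda(y,t)\ge La$ and $\lambda(y,\cdot)>\zeta a$ on $[t,r]$.
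\end{keylemma}

Note that \eqref{eqkey} remains true if $\zeta$ is decreased.

For the proof we normalize so that $x=0$ and $r=a=1$. Then $u\le25$ on $\bar B(0,4)$ and $\nu(B(0,3))\lesssim1$. Fix $\alpha>\gamma_0$ and an integer $J\ge4$ with $\alpha+1/J<\gamma$. We will choose, in this order, small constants $s,b$ depending on $\eta$, a large $K\ge100$, a small $\kappa$, and a small $\zeta$. Unless we say otherwise, implicit constants in this section depend only on $n,\alpha,J$.

\subsection{The stopping scale}
For $y\in B(0,3)$ put
$$t(y)=\sup\{t\in(0,1]:\lambda(y,t)\le\zeta\},\qquad L(y)=\sup_{t(y)<t\le1}\lambda(y,t),$$
with $\sup\varnothing=0$. The function
$$\delta_K(y)=\max_{|z|\le4}\bigl(u(z)/K-|y-z|\bigr)_+$$
is $1$-Lipschitz, is at most $25/K$, and satisfies $u\le K\delta_K$ on $B(0,4)$. We split $B(0,3)$ into
$$S=\{t(y)=0\},\qquad\High=\{0<t(y)<\delta_K(y)\},$$
and the remaining set $\Low$. If $y\in\High$ and $z$ attains the maximum above, then $\rho=u(z)/K$ satisfies $t(y)<\rho\le1$ and $|y-z|\le\rho$. Hence
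\begin{equation}\label{high}
L(y)\ge\lambda(y,\rho)\ge K/4\qquad\text{for }y\in\High.
\end{equation}

Let $y\in\Low$. By \eqref{L2}, $u\lesssim\zeta\,t(y)$ on $B(y,2t(y))$ and $\Theta_\nu(y,t(y))\lesssim\zeta$. Let $\rho(y)$ be the first term $\rho$ of the sequence $(1-\kappa)^j\,t(y)/4$, $j\ge0$, such that
$$\nu(B(y,(1-\kappa)\rho))\ge(1-\kappa)^{n+2}\,\nu(B(y,\rho)).$$
It exists for $\nu$-a.e.\ $y\in\Low$, since $\liminf_{t\to0}t^{-n-1}\nu(B(y,t))>0$ for $\nu$-a.e.\ $y$. Because it is the first such term,
\begin{equation}\label{decay}
\nu(B(y,t))\lesssim\zeta\,t^n\,(t/t(y))^2\qquad\text{for }\rho(y)\le t\le t(y).
\end{equation}

By Besicovitch's theorem there are finitely many balls $B(y_i,\rho_i)$, with $y_i\in\Low$, $\rho_i=\rho(y_i)$ and bounded overlap, which cover $\Low$ except for a set of measure at most $\kappa$. Write $t_i=t(y_i)$. Let $E$ be the union of the uncovered set and of the annuli $B(y_i,\rho_i)\setminus B(y_i,(1-\kappa)\rho_i)$. Then $\nu(E)\lesssim\kappa$. Put
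$$\Good=\Low\setminus E,\qquad\Bad=B(0,3)\setminus\Good.$$
Take $\delta_0\in(0,\frac14)$ smaller than every $\kappa\rho_i$, and define the $1$-Lipschitz function
$$\delta(y)=\max\Bigl(\delta_0,\ \delta_K(y),\ \max_i\,(\rho_i-|y-y_i|)\Bigr)\le\tfrac14.$$

For each $y\in\Good$ there is an index $i$ such that
\begin{equation}\label{index}
|y-y_i|<\rho_i\le t_i/4\qquad\text{and}\qquad\kappa\rho_i\le\delta(y)\le2t_i.
\end{equation}
Indeed, any ball $B(y_i,\rho_i)$ containing $y$ gives $\delta(y)\ge\kappa\rho_i>\delta_0$, as $y\notin E$. If $\delta(y)=\rho_i-|y-y_i|$ for some $i$, we take that index. Otherwise we take any ball containing $y$, and $\delta(y)=\delta_K(y)\le\delta_K(y_i)+\rho_i\le2t_i$.

\subsection{The averaged gradient}
Let $W(y)$ be the mean of $\nabla u$ on $B(y,\delta(y)/200)$. This is a continuous vector field. Cover $\bar B(0,2)$ by finitely many balls $\frac12B_k$, where $B_k=B(x_k,r_k)$, $|x_k|\le2$, $r_k=\delta(x_k)/100$, and the balls $10B_k\subset B(0,3)$ have bounded overlap. Put
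$$U_k=\sup_{4B_k}u,\qquad\Theta_k=\nu(3B_k)/r_k^n.$$
Since $u\le K\delta$, we have
\begin{equation}\label{boundK}
\sup_{B_k}|W|+\Theta_k\lesssim U_k/r_k\lesssim K,\qquad\nu(8B_k)\lesssim Kr_k^n.
\end{equation}

Write $u=h_k-P_k$ in $3B_k$, where $h_k$ is harmonic and $P_k$ is the Green potential of $\nu|_{3B_k}$. Then $0\le P_k\le U_k$, so $\int_{3B_k}|\nabla P_k|^2=\int_{3B_k}P_k\,d\nu\le U_k\,\nu(3B_k)$. By the mean value property of $\nabla h_k$,
\begin{equation}\label{approx}
\sup_{B_k}|W-\nabla h_k|\lesssim\Theta_k,\qquad\int_{B_k}|W-\nabla u|^2\lesssim U_k\,\nu(3B_k).
\end{equation}

We say that $k$ is \emph{good} if $10B_k$ meets $\Good$, and \emph{bad} otherwise. We claim that
\begin{equation}\label{good}
U_k\lesssim\zeta\quad\text{and}\quad\sup_{B_k}|W|+\Theta_k\lesssim\zeta\kappa^{-n}\qquad\text{if $k$ is good.}
\end{equation}
Take $y\in10B_k\cap\Good$ and $i$ as in \eqref{index}. Then $r_k\le t_i/45$, so $4B_k\subset B(y_i,\frac35t_i)$, which gives the bound for $U_k$. Next decompose $u$ in $B(y_i,t_i)$ into a harmonic function and a Green potential. The harmonic part has gradient $\lesssim\zeta$ on $4B_k$. So for $y'\in B_k$,
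$$|W(y')|+\Theta_k\lesssim\zeta+\int_{B(y_i,t_i)}\frac{d\nu(z)}{(|z-y'|+r_k)^n}.$$
By \eqref{index}, $|z-y_i|+\rho_i\lesssim\kappa^{-1}(|z-y'|+r_k)$. Thus \eqref{decay} bounds the integral by $C\zeta\kappa^{-n}$, and \eqref{good} follows.

From \eqref{approx}, \eqref{good} and Lemma \ref{basic}(a) we get
\begin{equation}\label{L2W}
\int_{B(0,2)}|W-\nabla u|^2\lesssim\zeta+\nu(\Bad),\qquad\int_{B(0,2)}|W|^2\lesssim1.
\end{equation}

\subsection{The integration by parts}
Put
$$F(v)=(|v|^\alpha-b^\alpha)_+,\qquad\Phi(t)=s\,(1-e^{-t/s}),\qquad d\tau=s^{-1}e^{-u/s}|\nabla u|^2\,dx.$$
By Lemma \ref{basic}(d), $\Delta\Phi(u)=\nu-\tau$. Fix a smooth function $\psi$ with $\chi_{B(0,1)}\le\psi\le\chi_{B(0,2)}$. Testing against cutoffs and using $0\le\Phi(u)\le\min(u,s)$, we find
\begin{equation}\label{tau}
\tau(B(0,2))\lesssim1,\qquad\tau(B_k)\lesssim U_kr_k^{n-1},\qquad\int\psi\,d\tau\ge\eta-Cs.
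\end{equation}
Write $\psi=\sum_k\psi_k$, with $0\le\psi_k\in C_c^\infty(B_k)$ and $|\nabla^j\psi_k|\lesssim r_k^{-j}$ for $j\le2$. By \eqref{tau} and Lemma \ref{basic}(a), the measure $\Delta(\Phi(u)\psi_k)$ has total variation $\lesssim U_kr_k^{n-1}$.

Since $\alpha>\gamma_0$, the function $|\nabla h_k|^\alpha$ is subharmonic \cite{SW}, and hence so is $F(\nabla h_k)$. Therefore
$$\int F(\nabla h_k)\,\Delta(\Phi(u)\psi_k)\ge0.$$
We want to replace $\nabla h_k$ by $W$. We have $|F(v)-F(v')|\le C_b\min(|v-v'|,|v-v'|^\alpha)$. If $\zeta$ is small in terms of $b$ and $\kappa$, then $F(W)=F(\nabla h_k)=0$ on $B_k$ for good $k$, by \eqref{good} and \eqref{approx}. Summing in $k$,
$$\int F(W)\,\Delta(\Phi(u)\psi)\ge-C_b\sum_{k\ \mathrm{bad}}\mathsf{Err}_k,\qquad\mathsf{Err}_k:=U_kr_k^{n-1}\min(\Theta_k,\Theta_k^\alpha).$$

Now expand
$$\Delta(\Phi(u)\psi)=\psi\,\nu-\psi\,\tau+2e^{-u/s}\,\nabla u\cdot\nabla\psi+\Phi(u)\,\Delta\psi.$$
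By \eqref{tau}, $\int_{B(0,2)}e^{-u/s}|\nabla u|^2\lesssim s$. So, by Cauchy--Schwarz and \eqref{L2W}, the last two terms contribute at most $Cs^{1/2}$. Moreover $F(W)$ vanishes on $\Good\cap\supp\psi$ and is $\lesssim K^\alpha$ on $\supp\psi$. We obtain
\begin{equation}\label{upper}
\int F(W)\,\psi\,d\tau\le Cs^{1/2}+CK^\alpha\,\nu(\Bad)+C_b\sum_{k\ \mathrm{bad}}\mathsf{Err}_k.
\end{equation}

To bound the left side from below, note that by \eqref{L2W}
$$\int_{|W|<2b}\psi\,d\tau\le\frac1s\int_{|W|<2b}\psi\,|\nabla u|^2\lesssim\frac{b^2+\zeta+\nu(\Bad)}s.$$
Take $b^2=c\,s\eta$ with $c$ small, and $\zeta\le b^2$. If $\nu(\Bad)\le b^2$ and $s$ is small, then \eqref{tau} gives $\int_{|W|\ge2b}\psi\,d\tau\ge\eta/2$. Hence
$$\int F(W)\,\psi\,d\tau\gtrsim\eta\,(s\eta)^{\alpha/2}.$$
As $\alpha<1$, we can fix $s=s(\eta)$ so small that the term $Cs^{1/2}$ in \eqref{upper} is absorbed. So, whether or not $\nu(\Bad)\le b^2$,
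\begin{equation}\label{almost}
1\le C(\eta)\Bigl(K^\alpha\,\nu(\Bad)+\sum_{k\ \mathrm{bad}}\mathsf{Err}_k\Bigr).
\end{equation}

\subsection{The error terms}
Define $w(y)=\min(K,L(y)^\alpha)$ on $\High$ and $w=K$ on $\Bad\setminus\High$. By \eqref{high}, $w\gtrsim K^\alpha$ on $\Bad$. We claim that, for bad $k$,
\begin{equation}\label{dust}
\mathsf{Err}_k\lesssim K^{1/J}\int_{8B_k}w\,d\nu.
\end{equation}
Write $r=r_k$, $U=U_k$ and $m=U/r\lesssim K$. If $m\le K^\alpha$, then $\mathsf{Err}_k\le K^\alpha\nu(3B_k)$. If $\nu(8B_k)\ge c\,mr^n$, then $\mathsf{Err}_k\lesssim m^{1+\alpha}r^n\lesssim K^\alpha\nu(8B_k)$, by \eqref{boundK}. So we may assume that $m>K^\alpha$ and $\nu(8B_k)<c\,mr^n$, with $c=c(n,J)$ so small that Lemma \ref{basic}(c) gives
$$\bar u(y,r/J)\gtrsim U\qquad\text{for all }y\in4B_k.$$

For $0\le j\le J$ put $V_j=(3+j/J)B_k$ and $T_j=\max(1,\nu(V_j)/r^n)$. Since $1\le T_j\lesssim K$, there is $j<J$ with $T:=T_{j+1}\lesssim K^{1/J}T_j$. Let $q=\alpha/(1-\alpha)$, and note that $q>n-1$ because $\alpha>\gamma_0$. For $y\in V_j$ and $\rho<r/J$, Lemma \ref{basic}(b) gives
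$$\bar u(y,r/J)-\bar u(y,\rho)\lesssim Tr^n\int_\rho^rt^{-n}\,dt\lesssim Tr\,(r/\rho)^q.$$
Thus $\bar u(y,\rho)\gtrsim U$ for $\rho_*\le\rho\le r/J$, where $\rho_*=\min\bigl(r/J,\,Cr\,(T/m)^{1/q}\bigr)$.

By \eqref{L2} and \eqref{L1}, $\lambda(y,\rho)\gtrsim m\ge1$ for $\rho_*\le\rho\le\delta(y)$. If $y\in\High$, then $t(y)<\delta(y)$, and it follows that $t(y)<\rho_*$ for $\zeta$ small. Hence
$$L(y)^\alpha\gtrsim(U/\rho_*)^\alpha\gtrsim m^\alpha\,(m/T)^{\alpha/q}=m\,T^{\alpha-1}.$$
Since also $mT^{\alpha-1}\lesssim K$, we get $w\gtrsim mT^{\alpha-1}$ on all of $V_j\subset\Bad$. Therefore
$$\mathsf{Err}_k\le m\,\nu(V_j)\,T_j^{\alpha-1}\lesssim K^{1/J}\,m\,T^{\alpha-1}\,\nu(V_j)\lesssim K^{1/J}\int_{V_j}w\,d\nu,$$
which proves \eqref{dust}.

\subsection{End of the proof}
Let $\mathcal L$ be the set of powers of $2$ in $[K/8,K^{1/\alpha}]$. By \eqref{high}, $w\le2\sum_{L\in\mathcal L}L^\alpha\chi_{H_L}$ on $\High$. Also $\Bad\setminus\High\subset S\cup E$. So \eqref{almost} and \eqref{dust} give
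$$1\le C(\eta)\,K^{1/J}\Bigl(K\,\nu(S)+K\kappa+\sum_{L\in\mathcal L}L^\alpha\,\nu(H_L)\Bigr).$$
Choose $K\ge8A$ so large that $C(\eta)K^{1/J}L^\alpha\le\frac12L^\gamma$ for all $L\ge K/8$. Then choose $\kappa$ with $C(\eta)K^{1+1/J}\kappa\le\frac12$, and finally $\zeta$ as required above. This proves \eqref{eqkey}.\qed

\section{The packing condition for the oscillations of the level}\label{s6}

\subsection{The top pairs}
Let $I\subset(0,\infty)$ be an open interval. Let $\mathcal P$ be a family of pairs $(y,r)$ with $r\in\{2^{-k}r_0:k\ge0\}$, $D(y)<r$ and $\lambda(y,r)\in I$. We say that $(y,r)$ is \emph{attached} to $(x,R)$ if
$$r\le R,\qquad|y-x|<10R,\qquad\lambda(y,t)\in I\ \text{ for all }t\in[r,R].$$

\begin{lemma}\label{select}
There is a family $\Top\subset\mathcal P$ such that every pair in $\mathcal P$ is attached to a pair in $\Top$, and the following holds for every point $z$. The pairs $(x_i,R_i)\in\Top$ with $z\in B(x_i,4R_i)$ have distinct radii $R_1>R_2>\cdots$, and at most three of them have $R_i\le D(z)$. Moreover, if the $i$-th pair is not the last one, there is $\ell_i\in[R_{i+1},R_i]$ such that
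$$\lambda(x_{i+1},\ell_i)\notin I,\qquad\tfrac1{25}\,\lambda(x_{i+1},\ell_i)\le\lambda(z,\ell_i)\le25\,\lambda(x_{i+1},\ell_i).$$
\end{lemma}

\begin{proof}
For $R=r_0,r_0/2,\dots$ in turn, consider the pairs $(y,R)\in\mathcal P$ which are not attached to a pair already chosen. Add to $\Top$ a maximal subfamily with $10R$-separated centers. Then every pair is attached to a chosen one, and the radii $R_i$ are distinct. They satisfy $D(z)<5R_i$, so at most three are $\le D(z)$. Finally, $(x_{i+1},R_{i+1})$ is not attached to $(x_i,R_i)$, although $|x_{i+1}-x_i|<8R_i$. This gives $\ell_i$, and the last estimate is \eqref{L1}.
\end{proof}

\subsection{The number of upcrossings}
Given $\theta\in(0,1)$ and $a>0$, let $N_a(y)$ be the supremum of the integers $N$ for which there are radii
$$r_0\ge s_1>t_1>\dots>s_N>t_N>D(y)$$
with $\lambda(y,s_i)\le\theta a$ and $\lambda(y,t_i)\ge a$.

\begin{lemma}\label{count}
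For each $\gamma\in(\gamma_0,1)$ there is $\theta=\theta(n,\gamma)\in(0,1)$ such that
$$\mathcal N(a):=\int N_a\,d\nu\le C(n,\gamma)\,(\Lambda/a)^\gamma\,\nu(B(0,1))\qquad\text{for all }a>0.$$
\end{lemma}

\begin{proof}
Fix $\gamma_1\in(\gamma_0,\gamma)$. Let $A\ge25$ be a large constant, to be chosen in terms of $n,\gamma,\gamma_1$. Let $\eta_0$ be given by Lemma \ref{level}(c) for $\rho_0=c_1/(24A)$, and put $\eta=\min(\eta_0,1)/24$. Apply the Key Lemma with $\gamma_1,\eta,A$. We may assume that $\zeta<c_1$, and we put $\theta=\zeta/25$.

For each $y$ choose the radii $s_i,t_i$ successively as large as possible. Then $\lambda(y,t_i)=a$, $\lambda(y,\cdot)\le a$ on $[t_i,s_i]$, and $s_i\ge t_i/\theta$ by \eqref{L1}. Let $r_i\in[12t_i,24t_i)$ be a power of $2$, so that $r_i\le s_i$ and $a/24\le\lambda(y,r_i)\le a$. We call the $i$-th upcrossing \emph{thick} if $\nu(B(y,r_i))\ge\eta\,ar_i^n$, and \emph{thin} otherwise.

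Suppose it is thin. By Lemma \ref{level}(b), $\sup_{B(y,r_i/2)}u\ge ar_i/24$. By Lemma \ref{level}(c), $\lambda(y,\cdot)>\theta a$ on $[\rho_0r_i,t_i]$ and $\lambda(y,\rho_0r_i)\ge Aa$. Unless the upcrossing is the last one, $\rho_0r_i>s_{i+1}>D(y)$. So $y$ has at most $N_{Aa}(y)+1$ thin upcrossings.

Apply Lemma \ref{select} with $I=(\theta a,\infty)$ to the pairs $(y,r_i)$ coming from all thick upcrossings of all points. Two upcrossings of the same point cannot be attached to the same pair, because the level leaves $I$ between them. Since $\nu(B(x,10R))\lesssim aR^n$ for $(x,R)\in\Top$,
\begin{equation}\label{rec1}
\mathcal N(a)\le\nu(B(0,1))+\mathcal N(Aa)+C_0\sum_{(x,R)\in\Top}aR^n,
\end{equation}
with $C_0=C_0(n)$.

Now apply \eqref{eqkey} to each pair in $\Top$. We count how often a point $z$ occurs in the sets $S$ and $H_L$. In the notation of Lemma \ref{select}, $\lambda(z,\ell_i)\le25\theta a=\zeta a$. So $z$ can lie in the set $S$ only for the last pair. Suppose that $z$ lies in the set $H_L$ of the $i$-th pair, that this pair is neither the first nor the last, and that $R_{i+1}>D(z)$. Then $\lambda(z,\ell_{i-1})\le\zeta a\le\theta La$, and $\lambda(z,t)\ge La$ for some $t\in(\ell_i,\ell_{i-1})$. Thus $z$ lies in at most $N_{La}(z)+5$ of the sets $H_L$.

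Inserting this in \eqref{rec1}, we get
$$\mathcal N(a)\le C\,\nu(B(0,1))+\mathcal N(Aa)+C_0\sum_{L\in\mathcal L}L^{\gamma_1}\,\mathcal N(La).$$
Choose $A$ so that $A^{-\gamma}+C_0\sum_{2^j\ge A}2^{j(\gamma_1-\gamma)}\le\frac12$. By Lemma \ref{level}(a), $\mathcal N(a)=0$ for $a\ge C\Lambda$. The lemma follows by downward induction on the dyadic size of $a$.
\end{proof}

\section{Proof of the Main Lemma \ref{mainlemma}}\label{s7}

Let $\mathcal B$ be a family of balls $B(g,r)$, with $g\in G$ and $r\in\{2^{-k}r_0:k\ge0\}$, in which the balls of radius $r$ have $r/8$-separated centers. We first show that
\begin{equation}\label{nusum}
\sum_{B(g,r)\in\mathcal B}\ex_\nu(B(g,r))\,\lambda(g,r)^\gamma\lesssim\Lambda^\gamma\,\nu(B(0,1)).
\end{equation}
Fix $\gamma_2\in(\gamma_0,\gamma)$, and let $\theta$ be given by Lemma \ref{count} for $\gamma_2$. For a power of two $a\lesssim\Lambda$, let $\mathcal B_a$ be the subfamily where $a/2<\lambda(g,r)\le a$. Then \eqref{nusum} follows by summing in $a$ the estimate
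\begin{equation}\label{levela}
\sum_{B\in\mathcal B_a}\ex_\nu(B)\lesssim(\Lambda/a)^{\gamma_2}\,\nu(B(0,1)).
\end{equation}

Let $X(z)$ be the largest number of non-overlapping closed intervals in $(D(z),r_0]$ on each of which $\lambda(z,\cdot)$ takes a value in $[a/50,50a]$ and a value outside $I'=(\theta a/50,50a/\theta)$. Then $X\le2N_{a/50}+2N_{50a/\theta}+2$. So, by Lemma \ref{count}, it suffices to bound the sum in \eqref{levela} by $C\int_{B(0,1)}(1+X)\,d\nu$. Note that
$$\lambda(z,r)\in[a/50,50a]\qquad\text{if }z\in4B,\ B=B(g,r)\in\mathcal B_a.$$

\subsection{Balls of small measure}
Let $B=B(g,r)\in\mathcal B_a$ satisfy $\nu(4B)\le\eta\,ar^n$, and let $z\in B$. We claim that, for suitable small constants $\eta$ and $\rho_1$, the level $\lambda(z,\cdot)$ leaves $I'$ within $[\rho_1r,r]$.

Take a small $\varsigma>0$. If $\sup_{2B}u\le\varsigma^2ar$, the definition of the level gives $\lambda(z,\varsigma r)\lesssim\varsigma a$, which is below $I'$. Otherwise, Lemma \ref{level}(c) gives $\lambda(z,\rho_1r)\gtrsim\varsigma^2a/\rho_1$ if $\eta$ is small in terms of $\varsigma$ and $\rho_1$. This is above $I'$ for $\rho_1$ small, and the claim follows.

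Since $D(z)<r$, we deduce that $z$ lies in at most $C(1+X(z))$ such balls. By \eqref{trivial}, their contribution to \eqref{levela} is as required.

\subsection{The remaining balls}
Apply Lemma \ref{select} with $I=(\theta a/1250,1250a/\theta)$ to the pairs $(g,r)$ such that $B(g,r)\in\mathcal B_a$ and $\nu(B(g,4r))>\eta\,ar^n$. A point $z$ lies in at most $X(z)+4$ of the balls $B(x,4R)$ with $(x,R)\in\Top$. Hence
$$\sum_{(x,R)\in\Top}aR^n\lesssim\sum_{(x,R)\in\Top}\nu(B(x,4R))\lesssim\int_{B(0,1)}(1+X)\,d\nu.$$
So \eqref{levela} is a consequence of the next lemma.

\begin{lemma}
Let $\mathcal F$ be a finite non-empty family of these balls, all attached to the same pair $(x,R)\in\Top$. Then $\sum_{B\in\mathcal F}\ex_\nu(B)\lesssim aR^n$.
\end{lemma}

\begin{proof}
Normalize so that $x=0$ and $R=a=1$. Put $\delta(z)=\min_{B(g,r)\in\mathcal F}(r+|z-g|)$. This is a positive $1$-Lipschitz function with $\delta(0)\le11$. For $B(g,r)\in\mathcal F$ we have $\lambda(g,t)\lesssim1$ on $[r,1]$. So by \eqref{L2},
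\begin{equation}\label{tree}
\sup_{B(z,t)}u\lesssim t,\qquad\nu(B(z,t))\lesssim t^n\qquad\text{for }|z|<30,\ \delta(z)\le t\le100.
\end{equation}
Take a Lipschitz function $\phi$ with $\chi_{B(0,14)}\le\phi\le\chi_{B(0,15)}$. Let $m_z$ be normalized Lebesgue measure on $B(z,\delta(z)/10)$, and set
$$\sigma=\int\phi(z)\,m_z\,d\nu(z).$$
This measure has bounded density, is supported in $B(0,18)$, and $\|\sigma\|\lesssim1$. Let $y\in\supp\sigma$. If $t\ge\delta(y)/2$, then $\sigma(B(y,t))\le\nu(B(y,2t)\cap B(0,15))$. If $t<\delta(y)/2$, then $\sigma(B(y,t))\lesssim\nu(B(y,\delta(y)))\,(t/\delta(y))^{n+1}$. In both cases $\Theta_\sigma(y,t)\lesssim1$, by \eqref{tree}.

Next we show that $|\RR\sigma(y)|\lesssim1$. Let $\mathsf k_t$ be the Riesz kernel averaged over balls of radius $t/10$. It agrees with the Riesz kernel outside $B(0,t/10)$, and $|\mathsf k_t(z)|\lesssim(|z|+t)^{-n}$. In particular $\mathsf k_{\delta(z)}(y-z)=\mathsf k_{\delta(y)}(y-z)$ if $|y-z|\ge\delta(y)/2$. Using \eqref{tree}, first to change the kernel and then to replace $\phi(z)$ by $\phi(y)$, we get
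$$\RR\sigma(y)=\int\phi(z)\,\mathsf k_{\delta(z)}(y-z)\,d\nu(z)=\phi(y)\int_{B(0,25)}\mathsf k_{\delta(y)}(y-z)\,d\nu(z)+O(1).$$
The last integral is a constant times the mean of $\nabla(u-h)$ on $B(y,\delta(y)/10)$, where $h$ is the sum of $u$ and the Newtonian (or logarithmic) potential of $\nu|_{B(0,25)}$. The function $h$ is harmonic in $B(0,25)$, with $L^1$ norm $\lesssim1$ there. So $|\nabla h|\lesssim1$ on $B(0,21)$. The mean of $\nabla u$ is also $O(1)$, by the divergence theorem and \eqref{tree}.

Theorem \ref{DT} now gives $\iint\beta_\sigma^2\,\Theta_\sigma\,\frac{dt}t\,d\sigma\lesssim1$. Let $B\in\mathcal F$ have radius $r$. Then $\delta\le5r$ and $\phi=1$ on $4B$, so $\sigma(5B)\ge\nu(4B)\gtrsim r^n$. Hence
$$\ex_\sigma(5B)\lesssim\int_{5B}\int_{10r}^{20r}\beta_\sigma(y,t)^2\,\Theta_\sigma(y,t)\,\frac{dt}t\,d\sigma(y),$$
and therefore $\sum_{B\in\mathcal F}\ex_\sigma(5B)\lesssim1$. Finally, the definition of $\sigma$ gives
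$$\ex_\nu(B)\lesssim\ex_\sigma(5B)+\int_B(\delta/r)^2\,d\nu.$$
Since $\delta\le2r$ on $B$, the last terms add up to at most $C\nu(B(0,11))\lesssim1$.
\end{proof}

\subsection{From $\nu$ to $\mu$}
Let $g\in G$ and $8\rho\le r_0$. We claim that
\begin{equation}\label{transfer}
\ex_\mu(B(g,4\rho))\lesssim\ex_\nu(B(g,8\rho))+\int_{B(g,4\rho)}(D/\rho)^2\,d\mu.
\end{equation}
Let $L$ be a minimizing plane for $\ex_\nu(B(g,8\rho))$ which meets the closure of that ball. For $0<t\le12\rho$ put
$$Z_t=\{z\in B(g,4\rho):\dist(z,L)>t,\ D(z)<t/20\}.$$
Cover $Z_t$ by balls of radius $t/10$ which are centered on $G$, meet $Z_t$ and have bounded overlap. They lie in $B(g,8\rho)\cap\{\dist(\cdot,L)>t/2\}$, and each has $\mu$-measure at most its $\nu$-measure. Thus
$$\mu(Z_t)\lesssim\nu\bigl(B(g,8\rho)\cap\{\dist(\cdot,L)>t/2\}\bigr).$$
Integrating against $t\,dt$ gives \eqref{transfer}.

For each $\rho=2^{-k}r_0/8$ take a maximal $\rho$-separated set of points $g\in G$. If $\rho/2<r\le\rho$ and $D(x)<2r$, then $x$ lies in one of the balls $B(g,3\rho)$. Since $\gamma<1$,
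$$j_\mu(x,r)\lesssim\rho^{-n\gamma}\,\ex_\mu(B(g,4\rho))\,\mu(B(x,\rho/2))^{\gamma-1}.$$
Covering $B(g,3\rho)$ by boundedly many balls of radius $\rho/4$, we see that
$$\int_{B(g,3\rho)}\mu(B(x,\rho/2))^{\gamma-1}\,d\mu(x)\lesssim\mu(B(g,4\rho))^\gamma\lesssim\rho^{n\gamma}\,\lambda(g,8\rho)^\gamma.$$
So the integral in the Main Lemma is at most $C\sum_{\rho,g}\ex_\mu(B(g,4\rho))\,\lambda(g,8\rho)^\gamma$.

Now apply \eqref{transfer}. Its first term is handled by \eqref{nusum}. Since $D<4\rho$ on $B(g,4\rho)$, its second term contributes at most
$$C\Lambda^\gamma\,\mu(\{D<r_0/2\})\lesssim\Lambda^\gamma\,\nu(B(0,1)).$$
This completes the proof of the Main Lemma.\qed

\section{Proof of Theorems \ref{teo1} and \ref{teo2}}\label{s8}

Write $d\mathfrak m=j_\mu(x,r)\,d\mu(x)\,dr/r$. In the proof of Theorem \ref{teo1} the constants may depend on $\ve,\ve',c_{db}$.

\subsection{A big piece in each doubling ball}

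\begin{lemma}\label{bigpiece}
Let $\mu$ be as in Theorem \ref{teo1} and let $0<\tau<1$. Let $B$ be a doubling ball with $\mu(B\setminus(1-\tau)B)\le\frac\ve8\mu(B)$. Then there is a compact set $G\subset B$ with $\mu(G)\ge\frac\ve3\mu(B)$ and
$$\mathfrak m\bigl(\{(x,r):\dist(x,G)<2r,\ r\le r(B)/10\}\bigr)\le C(\tau)\,C_\mu^\gamma\,\mu(B).$$
\end{lemma}

\begin{proof}
Let $u_0$ be the Green function of $\Omega_B$ with pole $x_B$, multiplied by the constant for which its Riesz measure $\nu_0$ satisfies $\nu_0(B)=\mu(B)$. Let $Z\subset B$ be the set where the absolutely continuous part of $\nu_0$ has density at least $(1-\ve')/2$ with respect to $\mu$.

We have $\mu(Z)>\ve\mu(B)$. Otherwise we could apply \eqref{ainf} to the union of $Z$ and a $\mu$-null set carrying the singular part, and get $\nu_0(B)\le\bigl(\ve'+\frac{1-\ve'}2\bigr)\nu_0(B)$. Also $\mu|_Z\lesssim\nu_0$, so $u_0=0$ $\mu$-a.e.\ on $Z$.

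By the weak $(1,1)$ inequality for centered maximal functions, all points $g\in Z$ outside a set of $\mu$-measure $\frac\ve4\mu(B)$ satisfy
$$\nu_0(B(g,t))\lesssim\mu(B(g,t))\lesssim\mu(Z\cap B(g,t))\lesssim\nu_0(B(g,t))\qquad\text{whenever }B(g,t)\subset B.$$
Define $r_*\le r(B)$ by $C_\mu r_*^n=\frac\ve8\mu(B)$. Discard also the points of $B(x_B,r_*)$, those of $B\setminus(1-\tau)B$, and those where $u_0\ne0$. What remains contains a compact set $G$ with $\mu(G)\ge\frac\ve3\mu(B)$.

Put $s=\tau r_*/4$, so that $B(g,4s)\subset B\setminus\{x_B\}$ for $g\in G$. Cover $G$ by balls $B(g_j,s/2)$ with $s/2$-separated centers $g_j\in G$. After rescaling, the Main Lemma applies to each set $G\cap B(g_j,s/2)$, with $u$ a constant multiple of $u_0$ and $\Lambda\approx C_\mu$. So the scales $r\le r_0s/8$ contribute at most
$$C\,C_\mu^\gamma\sum_j\nu_0(B(g_j,s))\lesssim C_\mu^\gamma\,\mu(B).$$
For the larger scales we have $B(x,r)\subset2B$, so by \eqref{trivial}
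$$j_\mu(x,r)\le(\mu(2B)/r^n)^\gamma\lesssim C_\mu^\gamma\,(r_*/r)^{n\gamma}.$$
Integrating this gives the rest of the estimate.
\end{proof}

\subsection{Proof of Theorem \ref{teo1}}
Let $d_0=\diam(\supp\mu)$. Consider the bounded open sets $O$ such that $d_O:=\dist(\cdot,O^c)\le d_0$, and the tents $T(O)=\{(x,r):0<r\le d_O(x)/2\}$. We will show that
\begin{equation}\label{tent}
\mathfrak m(T(O))\lesssim C_\mu^\gamma\,\mu(O).
\end{equation}
We may restrict $\mathfrak m$ to $1/k\le r\le k$, provided that our bounds do not depend on $k$. Then the best constant $M$ in the inequality $\mathfrak m(T(O))\le M\mu(O)$ is finite, by \eqref{trivial}.

Fix $O$ and put $r(x)=d_O(x)/20$. By Fubini's theorem,
$$\int_O\frac{\mu(B(x,2r(x)))}{\mu(B(x,r(x)/2))}\,d\mu(x)\le C(n)\,\mu(O).$$
So, if $c_{db}\ge2C(n)$, the quotient is at most $c_{db}$ on a set of measure at least $\mu(O)/2$. For $x$ in this set, every ball $B(x,\rho)$ with $r(x)/2\le\rho\le r(x)$ is doubling. By pigeonholing, one of them satisfies the hypothesis of Lemma \ref{bigpiece} with $\tau\approx\ve/c_{db}$.

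By Besicovitch's theorem we can choose finitely many such balls $B_i\subset O$, with bounded overlap and $\sum_i\mu(B_i)\ge\mu(O)/3$. Let $G_i\subset B_i$ be given by Lemma \ref{bigpiece}. Their union $G$ is compact, and $\mu(G)\ge c\,\mu(O)$.

If $(x,r)\in T(O)\setminus T(O\setminus G)$, then $\dist(x,G_i)<2r$ for some $i$. If moreover $r\le d_O(x)/1000$, then $r\le r(B_i)/10$, and Lemma \ref{bigpiece} applies. The pairs in $T(O)$ with $r>d_O(x)/1000$ have measure $\lesssim C_\mu^\gamma\mu(O)$, by \eqref{trivial}. Hence
$$\mathfrak m(T(O))\le C\,C_\mu^\gamma\,\mu(O)+M\,(1-c)\,\mu(O).$$
Thus $M\lesssim C_\mu^\gamma$, which is \eqref{tent}.

Given any ball $B$, put $r'=\min(r(B),d_0)/4$. Cover $B\cap\supp\mu$ by boundedly many balls $B'$ of radius $r'$ centered in $B$. Applying \eqref{tent} to the sets $2B'\subset2B$ controls the scales $r\le r'/2$ in \eqref{main}. For the other scales use $j_\mu(x,r)\lesssim C_\mu^\gamma\min(1,d_0/r)^{n\gamma}$.\qed

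\subsection{Proof of Theorem \ref{teo2}}
Let $p$ be the pole and $r_*=\Lambda^{-1/n}$. Put $s(x)=\min(|x-p|,r_*)/4$. Cover $\R^{n+1}\setminus\{p\}$ by balls $B(y_j,s(y_j)/2)$ whose doubles have bounded overlap. In each of them apply the Main Lemma, with $\mu=\nu=\omega$, to the points of $G_\Lambda$ where the Green function vanishes. This shows that the scales $r\le c\,s(x)$ contribute at most $C\Lambda^\gamma$.

For $x\in G_\Lambda$ we have $j_\omega(x,r)\le\min(\Lambda,r^{-n})^\gamma$. So the other scales contribute at most
$$C\Lambda^\gamma\int_{G_\Lambda}\Bigl(1+\log^+\frac{r_*}{|x-p|}\Bigr)\,d\omega(x).$$
The last integral is bounded, since $\omega(G_\Lambda\cap B(p,t))\lesssim(t/r_*)^n$.\qed

\section{The examples}\label{s9}

\subsection{A periodic model}
If $n=1$, let $\varphi(z)=\cos z$. If $n\ge2$, let $\varphi(z)=\sum_{i=1}^3\cos(k_i\cdot z)$, where $k_1,k_2,k_3\in\R^n$ are unit vectors with sum zero. Then $\varphi$ is periodic and $\Delta\varphi=-\varphi$. We write $\langle\cdot\rangle$ for the mean over a period.

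For small $|t|$, let $v_t$ be the harmonic function in $\{z_{n+1}>t\varphi(z)\}$ which vanishes on the boundary and differs from $z_{n+1}$ by a bounded function. Put
$$g_t(z)=|\nabla v_t(z,t\varphi(z))|,\qquad S_t=(1+t^2|\nabla\varphi|^2)^{1/2}.$$
The divergence theorem, applied to $\nabla v_t$ and to $2\,\partial_{n+1}v_t\,\nabla v_t-|\nabla v_t|^2e_{n+1}$, gives
\begin{equation}\label{rellich}
\langle g_tS_t\rangle=1,\qquad\langle g_t^2\rangle=1.
\end{equation}
Let $\xi_t$ be the random variable $g_t$ under the probability with density $g_tS_t$.

\begin{lemma}\label{wolff}
If $n=1$, then $\E\log\xi_t=0$. If $n\ge2$, then $\E\log\xi_t=t^3/8+O(t^4)$.
\end{lemma}

\begin{proof}
In the plane $\log|\nabla v_t|$ is harmonic and decays exponentially at infinity, so the claim is Green's formula.

In general $v_t=z_{n+1}-t\varphi\,e^{-z_{n+1}}+O(t^2)$, so $f:=g_t-1=t\varphi+O(t^2)$. By \eqref{rellich}, $\langle fS_t\rangle=-\langle S_t-1\rangle$ and $\frac12\langle f^2\rangle=\langle g_t(S_t-1)\rangle$. Since $g_t\log g_t=f+f^2/2-f^3/6+O(t^4)$,
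$$\E\log\xi_t=\langle f(S_t-1)\rangle-\tfrac16\langle f^3\rangle+O(t^4)=t^3\bigl(\tfrac12\langle\varphi|\nabla\varphi|^2\rangle-\tfrac16\langle\varphi^3\rangle\bigr)+O(t^4).$$
For $n\ge2$ we have $\langle\varphi^3\rangle=3/2$, and integration by parts gives $\langle\varphi|\nabla\varphi|^2\rangle=\frac12\langle\varphi^3\rangle$.
\end{proof}

We fix a small $t>0$ and write $\xi_\pm=\xi_{\pm t}$. These variables take values in $[\frac34,\frac43]$.

\subsection{One step of the construction}
Let $\Omega$ be a bounded smooth domain and $p\in\Omega$. Denote by $\omega$ its harmonic measure and by $g>0$ the density of $\omega$ with respect to surface measure. Primes refer to a second domain with the same pole.

\begin{lemma}\label{step}
Let $A_+,A_-$ be a Borel partition of $\{g<1\}\subset\partial\Omega$. Let $f$ be continuous on $(0,\infty)$, and let $\gamma\ge0$ and $\epsilon>0$. For all small enough $h>0$ there is a smooth domain $\Omega'$ such that:
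\begin{itemize}
\item[(a)] $\partial\Omega'$ is the normal graph over $\partial\Omega$ of a function of size $\lesssim th$ and Lipschitz constant $\lesssim t$;
\item[(b)] $\frac12\min g\le g'\le\max(2,\epsilon+\max g)$;
\item[(c)] $\int f(g')\,d\omega'\le\int_{g\ge1}f(g)\,d\omega+\sum_\pm\int_{A_\pm}\E f(g\,\xi_\pm)\,d\omega+\epsilon$;
\item[(d)] $\int\!\int_h^{2h}j_{\omega'}(x,r)\,\frac{dr}r\,d\omega'(x)\ge c\int_{g<1}g^\gamma\,d\omega$, with $c=c(n,t,\gamma)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose finitely many small disjoint patches in $\{g<1\}$, each with a sign, so that the union of the patches of sign $\pm$ differs from $A_\pm$ by a set of small measure. For each patch let $\pi$ be the orthogonal projection onto one of its tangent planes, identified with $\R^n$. Let $0\le\chi\le1$ be a smooth function supported in the patch and equal to $1$ on most of it. Move each point $x$ of the patch along the inner normal by
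$$\pm\,h\,t\,\chi(x)\,\varphi(\pi(x)/h).$$
This defines $\Omega'$, and (a) is clear.

Comparing with the domains parallel to $\Omega$ at distance $Ch$, we see that the Green functions of $\Omega$ and $\Omega'$ differ by $O(h)$. Let $h\to0$, and dilate by $1/h$ about points $x_h\to x$ of $\partial\Omega$. Along a subsequence, and up to a rigid motion, the domains converge smoothly on compact sets to
$$\{z_{n+1}>\pm t\,\chi(x)\,\varphi(T_xz+z_0)\}.$$
Here $T_x$ is the restriction of $\pi$ to the tangent plane at $x$, and $\chi(x)=0$ outside the patches.

The dilated Green functions, divided by $h$, subconverge to a harmonic function which vanishes on the boundary and stays within bounded distance of $g(x)z_{n+1}$. This function is unique, so it is $g(x)$ times the periodic solution in the limit domain. By Schauder estimates the convergence is $C^1$ up to the boundary.

Thus, uniformly on $\partial\Omega$, the density $g'$ at the image of $x$ equals $g(x)$ times the corresponding periodic density at $\pi(x)/h$, plus $o(1)$. This gives (b). If the patches are small, $T_x$ is close to an isometry, and (c) follows by averaging over the periods.

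Finally, the graph of $\pm t\varphi$ is not flat in any ball centered on it. By compactness, at the images of the points where $\chi=1$ we have $\beta_{\omega'}^2\approx\Theta_{\omega'}\approx g$ for $r\in[h,2h]$. This gives (d).
\end{proof}

\subsection{Proof of Theorem \ref{teo3}}
Start with a ball $\Omega_0$ centered at $p$, and obtain $\Omega_{k+1}$ from $\Omega_k$ by Lemma \ref{step}. Denote the harmonic measures by $\omega_k$ and their densities by $g_k$. The sets $A_\pm$ and the functions $f$ are specified below. The parameters $\epsilon_k$ and $h_k$ are chosen successively, and they decrease as fast as needed.

We take $h_k$ much smaller than the scale below which $\partial\Omega_k$ is a graph of slope at most $t$. Then, by (a), the domains converge to a domain $\Omega$ which is $Ct$-Reifenberg flat at small scales. For $t$ small, $\Omega$ is NTA \cite{KT}.

By (b), $g_k\le3$ for all $k$. So the Green functions are uniformly Lipschitz away from $p$, by the maximum principle. It follows that they converge to the Green function of $\Omega$, that $\omega_k\to\mu:=\omega^p_\Omega$ weakly, and that $\mu$ satisfies \eqref{growth}.

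Let $B$ be a doubling ball and let $x_B$ be a corkscrew point for $\kappa_nB$. By the change of pole formula \cite[Theorem 1.3]{MT}, $\omega^{x_B}(E)/\omega^{x_B}(B)\approx\mu(E)/\mu(B)$ for $E\subset B$. Hence the hypotheses of \cite[Theorem 1.1]{MT} hold.

The left side of (d) is lower semicontinuous under weak convergence of the measure, by Fatou's lemma. So, if the later perturbations are small enough, (d) persists for $\mu$ with constant $c/2$. For a large ball $B$ we then have
\begin{equation}\label{diverge}
\int_B\int_0^{r(B)}j_\mu(x,r)\,\frac{dr}r\,d\mu(x)\gtrsim\sum_k\int_{g_k<1}g_k^\gamma\,d\omega_k.
\end{equation}

\smallskip
\emph{The case $n=1$.} Take $g_0=1/e$, $A_+=\{g_k<1\}$ and $f(s)=-\log^+(1/s)$. By (c) and Lemma \ref{wolff},
$$\int\log^+(1/g_{k+1})\,d\omega_{k+1}\ge\int\log^+(1/g_k)\,d\omega_k-\epsilon_k.$$
So these integrals stay above $1/2$. By (b), $\log(1/g_k)\le k+1$. Hence $\omega_k(\{g_k<1\})\ge\frac1{2(k+1)}$, and \eqref{diverge} diverges for $\gamma=0$.

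\smallskip
\emph{The case $n\ge2$.} By Lemma \ref{wolff} there is $\alpha>0$ such that $\E\,\xi_-^\alpha<1$ and $\E\,\xi_+^{-\alpha}<1$. For a large $k_0$ put
$$a_k=(k+k_0)^{-2/\alpha},\qquad f_k(s)=\min\bigl(1,\ s^\alpha+(a_k^2/s)^\alpha\bigr).$$
Take $g_0=a_0$, $A_+=\{g_k\le a_k\}$, $A_-=\{a_k<g_k<1\}$, $f=f_{k+1}$ and $\epsilon_k\le a_k^\alpha$. For $a_k<s<1$,
$$\E f_{k+1}(s\xi_-)\le(1-c)\,s^\alpha+Ca_k^\alpha\le f_k(s)-c\,s^\alpha+Ca_k^\alpha.$$
For $s\le a_k$ we have $\E f_{k+1}(s\xi_+)\le f_k(s)+Ca_k^\alpha$, and for $s\ge1$ we have $f_{k+1}(s)=f_k(s)=1$. So the numbers $m_k=\int f_k(g_k)\,d\omega_k$ satisfy
\begin{equation}\label{lyap}
m_{k+1}\le m_k-c\int_{g_k<1}g_k^\alpha\,d\omega_k+Ca_k^\alpha.
\end{equation}
If $k_0$ is large, then $m_k\le1/4$ for all $k$, and hence
$$\omega_k(\{a_k^2<g_k<1\})\ge3/4.$$
For $\gamma=\alpha/4$ the series in \eqref{diverge} is therefore at least $\frac34\sum_k(k+k_0)^{-1}=\infty$.

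It remains to see that $\mu$ is not rectifiable. Let $\eta_k$ be the least number with $\omega_k(\{g_k\le\eta_k\})\ge1/2$. By \eqref{lyap}, $\int_{g_k<1}g_k^\alpha\,d\omega_k\to0$, and so $\eta_k\to0$. As $\Omega_k$ is smooth, there is $s_k<1/(k+1)$ such that $\Theta_{\omega_k}(x,2s_k)\lesssim\eta_k$ whenever $g_k(x)\le\eta_k$. If the later perturbations are small enough, then $\Theta_\mu(x,s_k)\lesssim\eta_k$ on a set of $\mu$-measure at least $1/3$.

Thus $\liminf_{r\to0}\Theta_\mu(x,r)=0$ on a set of positive $\mu$-measure. This is impossible for an $n$-rectifiable measure.\qed

\end{document}
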